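\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\def\X{\mathcal X}
\def\Z{\mathbb Z}
\def\G{\Gamma}

\begin{document}

\title{Hopf's formula and profinite completions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $Q$ be a finitely presented group. By a theorem of Bridson, the map $\hat N\to\hat G$ is an isomorphism for every extension $1\to N\to G\to Q\to 1$ of finitely generated groups exactly when $\hat Q$ and $H_2(Q;\Z)$ are both trivial. We give a short proof whose only homological ingredient is Hopf's formula. The original statement places no finiteness condition on $N$; we show that one is needed, and prove the theorem under the weakest possible one. The same argument gives the versions for fibre products and residually finite groups, and simplifies the proof of the accompanying undecidability theorem.
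\end{abstract}

\maketitle

\section*{Introduction}

We write $\hat G$ for the profinite completion of a group $G$. Grothendieck \cite{groth} asked whether a proper inclusion of finitely presented, residually finite groups can induce an isomorphism of profinite completions. Platonov and Tavgen \cite{PT} found finitely generated examples, and Bridson and Grunewald \cite{BG} found finitely presented ones. Both constructions start from a short exact sequence
\begin{equation}\label{e:ses}\tag{$*$}
1\to N\overset{\iota}\to G\overset{p}\to Q\to 1
\end{equation}
and pass to its fibre product $P=\{(g,h)\in G\times G\mid p(g)=p(h)\}$. The group $Q$ is chosen so that
\begin{enumerate}
\item[(1)] $Q$ has no proper subgroup of finite index, and
\item[(2)] $H_2(Q;\Z)=0$.
\end{enumerate}
Bridson \cite{B} proved that these conditions are also necessary if the construction is to work for every extension of $Q$. The aim of this note is to give a simpler proof of his characterisation.

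The statement needs one correction. As printed, the main theorem of \cite{B} says that a finitely presented group $Q$ satisfies (1) and (2) if and only if $\hat\iota:\hat N\to\hat G$ is an isomorphism whenever $G$ is finitely generated. Nothing is assumed about $N$, and in this generality the statement is false. Indeed, let $Q$ be any non-trivial finitely presented group satisfying (1) and (2), such as Higman's group \cite{hig}, and let $G$ be the finitely generated group $(\Z/2)\wr Q$. Since $Q$ is infinite, $N=\bigoplus_Q\Z/2$ maps onto $(\Z/2)^k$ for every $k$. So $\hat G$ is topologically finitely generated and $\hat N$ is not.

Later accounts of the criterion require $N$ to be finitely generated; see \cite[Proposition 3.3]{BR}. We prove the theorem in that form. We also show that the obstruction just described is the only one, and so obtain the printed conclusion for every sequence for which it is true.

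\begin{thmA}\label{t:main}
A finitely presented group $Q$ satisfies {\rm(1)} and {\rm(2)} if and only if $\hat\iota:\hat N\to\hat G$ is an isomorphism for every sequence \eqref{e:ses} of finitely generated groups.

More precisely, if {\rm(1)} and {\rm(2)} hold, $G$ is finitely generated and $N$ is arbitrary, then $\hat\iota$ is an isomorphism if and only if $\hat N$ is topologically finitely generated.
\end{thmA}

The proof in \cite{B} that (2) is necessary uses the universal central extension $\tilde Q$: its existence, its kernel, its finite presentability and its lack of finite quotients. One then maps a further group onto $\tilde Q$ and compares the completions of two nested kernels. We replace all of this by one observation. Write $Q=F/R$ with $F$ free of finite rank. If $F/[F,R]$ has the same completion as its central subgroup $R/[F,R]$, then that completion is abelian, so it kills commutators; and by Hopf's formula $H_2(Q;\Z)$ consists of products of commutators. Condition (1) plays no part in this, and $Q$ need not be perfect.

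Sufficiency is quoted in \cite{B} from \cite{BG}; here we prove it. The strategy for this half, which is to reduce to a finite kernel and pass to its centraliser, is that of \cite{PT}, Bass and Lubotzky \cite[\S6]{BL} and \cite[\S5]{BG}. In place of an appeal to the theory of central extensions, we write down a complement to the kernel, using the classical lifting argument that underlies that theory (cf.~\cite[\S5]{milnor}).

The variants in \cite{B} for fibre products and for residually finite groups are Theorem \ref{t:fibre} and Remark \ref{r:rf} below. Because our observation applies to every finitely presented group, it also shortens the proof of the second theorem of \cite{B}.

\begin{thmA}\label{t:decide}
There is a recursive sequence of finite presentations $\G_n=\<\X\mid T_n\>$ and finite sets $S_n$ of words over $\X^{\pm1}$, with $\X$, $|T_n|$ and $|S_n|$ independent of $n$, that has the following properties. Each $\G_n$ is residually finite, each subgroup $P_n=\<S_n\>\le\G_n$ is finitely presentable, and the set of $n$ for which $\hat P_n\to\hat\G_n$ is an isomorphism is not recursive.
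\end{thmA}

The original proof takes two constructions from \cite{karl}: one removes the finite quotients from the groups of Collins and Miller \cite{CM}, and the other, due to Miller, computes presentations of universal central extensions. We need neither. The closest later work is by Bridson and Wilton. In \cite{BW1} they detect $H_2(Q;\mathbb Q)$ in the abelianisation of a fibre product, for $Q$ perfect, using $\tilde Q$ and the five-term exact sequence. In \cite{BW2} they note that the obstruction in \cite{B} is visible in first homology, and they strengthen Theorem \ref{t:decide} by deeper methods so as to include presentations of the $P_n$.

\section{The proof of Theorem \ref{t:main}}\label{s:main}

Fix a finite presentation $Q=\<X\mid\Sigma\>$. Let $F$ be the free group on $X$, let $R$ be the normal closure of $\Sigma$, and put
$$
E=F/[F,R],\qquad Z=R/[F,R].
$$
Then $E/Z=Q$. The subgroup $Z$ is central in $E$, so it is generated by the image of the finite set $\Sigma$. Hopf's formula \cite[Theorem II.5.3]{brown} reads
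$$
H_2(Q;\Z)\;\cong\;(R\cap[F,F])/[F,R]\;=\;Z\cap[E,E].
$$

\begin{proof}[Proof of necessity]
Taking $N=1$ and $G=Q$ gives $\hat Q=1$, which is (1).

Now take $N=Z$ and $G=E$. Finitely generated abelian groups are residually finite, so $E\to\hat E\cong\hat Z$ is injective on $Z$. But $\hat Z$ is abelian, so this map kills $[E,E]$. Hence $Z\cap[E,E]=1$, which is (2).
\end{proof}

For the converse we begin with finite kernels.

\begin{lemma}\label{l:split}
Suppose that $Q$ satisfies {\rm(1)} and {\rm(2)}. If the group $N$ in \eqref{e:ses} is finite, then $G=N\times D$ for some subgroup $D$.
\end{lemma}

\begin{proof}
The centraliser $C$ of $N$ has finite index in $G$, so $p(C)=Q$ by (1). Lift $F\to Q$ to a homomorphism $f:F\to C$, and let $D=f([F,F])$. Since $f^{-1}(N)=R$, condition (2) gives
$$
D\cap N=f(R\cap[F,F])=f([F,R])\subseteq[C,N]=1.
$$
The abelianisation of $Q$ is finitely generated, hence trivial by (1), so $p(D)=[Q,Q]=Q$. Thus $D$ is a complement to $N$ that centralises $N$.
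\end{proof}

Recall what the universal property of completions says about a subgroup $H\le G$. The map $\hat H\to\hat G$ is onto if and only if $H$ maps onto every finite quotient of $G$. It is an isomorphism if and only if, in addition, every homomorphism from $H$ to a finite group $A$ extends to a homomorphism $G\to A$.

\begin{proof}[Proof of sufficiency]
Assume (1) and (2), and suppose that $\hat N$ is topologically finitely generated, as it is when $N$ is finitely generated. By (1), $N$ maps onto every finite quotient of $G$.

Let $A$ be a finite group. There are only finitely many homomorphisms $N\to A$, since their continuous extensions to $\hat N$ are determined by their values on topological generators. The intersection $K$ of their kernels therefore has finite index in $N$. It is characteristic in $N$, hence normal in $G$. By Lemma \ref{l:split}, $G/K$ retracts onto $N/K$. So every homomorphism $N\to A$ extends to $G$, and $\hat\iota$ is an isomorphism.

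Finally, if $G$ is finitely generated and $\hat N\cong\hat G$, then $\hat N$ is of course topologically finitely generated.
\end{proof}

Theorem \ref{t:main} is now proved, and we turn to its variants. The argument for necessity applies to any group that maps onto $E$.

\begin{prop}\label{p:pull}
Suppose that $H_2(Q;\Z)\ne0$. Let $\pi:G\to E$ be an epimorphism, and let $N$ and $P$ be the kernel and the fibre product of the composition $G\to E\to Q$. Then neither $\hat N\to\hat G$ nor $\hat P\to\hat G\times\hat G$ is an isomorphism.
\end{prop}

\begin{proof}
By Hopf's formula there exists $w\in[G,G]$ with $1\ne\pi(w)\in Z$. Choose a homomorphism $\chi$ from $Z$ to a finite abelian group $A$ with $\chi\pi(w)\neq1$. Consider the maps
$$
N\to A,\quad g\mapsto\chi\pi(g),\qquad\qquad P\to A,\quad (g,h)\mapsto\chi\pi(gh^{-1}).
$$
Both are homomorphisms, the second because $Z$ is central in $E$. They are non-trivial on $w$ and $(w,1)$ respectively. These elements are products of commutators in $G$ and $G\times G$, so neither homomorphism extends.
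\end{proof}

No finiteness condition on $N$ or $G$ is needed for fibre products.

\begin{theorem}\label{t:fibre}
A finitely presented group $Q$ satisfies {\rm(1)} and {\rm(2)} if and only if $\hat P\to\hat G\times\hat G$ is an isomorphism for every sequence \eqref{e:ses}.
\end{theorem}

\begin{proof}
If (1) fails, then $Q$ has a finite quotient $A\neq1$, and for any sequence \eqref{e:ses} the image of $P$ in $A\times A$ is the diagonal, a proper subgroup. If (2) fails, apply Proposition \ref{p:pull} with $G=E$.

Now assume (1) and (2). As $Q\times Q$ has no non-trivial finite quotient, $N\times N\subseteq P$ maps onto every finite quotient of $G\times G$. It remains to extend a given homomorphism $\phi$ from $P$ to a finite group. The subgroup
$$
K=\{n\in N\mid\phi(n,1)=\phi(1,n)=1\}
$$
has finite index in $N$, and it is normal in $G$ because $P$ contains the diagonal. Since $\phi$ kills $K\times K$, we may replace $G$ by $G/K$. Then $G=N\times D$ by Lemma \ref{l:split}, and $P=(N\times N)\times\Delta$, where $\Delta\cong Q$ is the diagonal of $D\times D$. By (1), $\phi$ kills $\Delta$. So the projection $G\times G\to N\times N$, followed by $\phi$, is an extension of $\phi$.
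\end{proof}

To obtain residually finite groups we use, as in \cite{B}, Wise's form of the Rips construction \cite{rips}. The formulation below is that of \cite[\S3]{BW1}.

\begin{theorem}[Wise \cite{wise}]\label{t:wise}
From a finite presentation $H=\<X\mid W\>$ one can compute a presentation of a residually finite group $G$ that has generators $X\sqcup\{a_1,a_2,a_3\}$ and $|W|+6|X|$ relators. There is an epimorphism $\pi:G\to H$ that is the identity on $X$ and has kernel $\<a_1,a_2,a_3\>$.
\end{theorem}

We apply this to the presentation
\begin{equation}\label{e:E}
E=\<X\mid [x,\sigma]\ \ (x\in X,\ \sigma\in\Sigma)\>.
\end{equation}
This does present $E$: the relators lie in $[F,R]$, and they make $\Sigma$, hence $R$, central. In the resulting group $G$, the kernel $N=\pi^{-1}(Z)$ of the map to $Q$ is generated by $\{a_1,a_2,a_3\}\cup\Sigma$.

\begin{remark}\label{r:rf}
It follows that Theorems \ref{t:main} and \ref{t:fibre} still hold if one considers only sequences with $G$ finitely presented and residually finite and $N$ finitely generated. In fact it is enough to test the single sequence just constructed. If (1) fails, then neither $\hat N\to\hat G$ nor $\hat P\to\hat G\times\hat G$ is onto. If (1) holds and (2) fails, then both maps are onto, so by Proposition \ref{p:pull} neither is injective. These two conclusions hold equally for $G=F$ and $N=R$.
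\end{remark}

\section{Profinite isomorphisms cannot be recognised}

Theorem \ref{t:decide} requires two more results, both of which are also behind the proof in \cite{B}. For these formulations, see \cite[\S3]{BW1}.

\begin{theorem}[Collins--Miller \cite{CM}]\label{t:CM}
There is a recursive sequence of finite presentations $Q_n=\<X\mid\Sigma_n\>$, with $X$ and $k=|\Sigma_n|$ independent of $n$ and $k>|X|$, such that the presentation is aspherical whenever $Q_n\ne1$, and the set $\{n\mid Q_n=1\}$ is not recursive.
\end{theorem}

\begin{theorem}[The 1-2-3 Theorem \cite{BBMS}]\label{t:123}
In \eqref{e:ses}, suppose that $N$ is finitely generated, $G$ is finitely presented and $Q$ has a classifying space with finite $3$-skeleton. Then the fibre product $P$ is finitely presentable.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:decide}]
For each presentation $Q_n=\<X\mid\Sigma_n\>$ of Theorem \ref{t:CM}, write down \eqref{e:E} and apply Theorem \ref{t:wise}. We leave words unreduced, so that their number does not depend on $n$. The output is a presentation of a residually finite group $G_n$, with generators $Y=X\sqcup\{a_1,a_2,a_3\}$ and $(k+6)|X|$ relators. Let $\G_n=G_n\times G_n$. This group is residually finite, and we present it as $\<\X\mid T_n\>$ by taking two copies of the presentation of $G_n$ and adding $|Y|^2$ commutators.

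Let $N_n$ and $P_n$ be the kernel and the fibre product of $G_n\to Q_n$. Since $P_n$ is the product of $N_n\times1$ and the diagonal, it is generated by
$$
S_n=\{(s,1)\mid s\in\{a_1,a_2,a_3\}\cup\Sigma_n\}\ \cup\ \{(y,y)\mid y\in Y\}.
$$
The sets $T_n$ and $S_n$ are computable from $n$ and have constant cardinality. Each $Q_n$ has a finite classifying space, either a point or its presentation complex, so $P_n$ is finitely presentable by Theorem \ref{t:123}.

If $Q_n=1$, then $P_n=\G_n$. If $Q_n\ne1$, then by asphericity $H_2(Q_n;\Z)$ is the kernel of the cellular boundary map $\Z^k\to\Z^{|X|}$. This is non-zero because $k>|X|$, so Proposition \ref{p:pull} applies. Hence $\hat P_n\to\hat\G_n$ is an isomorphism exactly when $Q_n=1$, and the set of such $n$ is not recursive.
\end{proof}

\end{document}
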